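\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Augmenting paths and linear quotients of powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Erey, Faridi, H\`a, Hibi, Kara and Morey says that if $I(G)^2,\dots,I(G)^7$ have linear quotients in certain compatible orders, then all higher powers have linear quotients. We prove this with an augmenting path argument, assuming the hypothesis for just one power $I(G)^k$ with $k\ge4$. Their statement also asserts that the compatible orders themselves continue to work. We show that this additional assertion is false, and that it becomes true when $7$ is replaced by the number of vertices. We also give short proofs of their theorems on expansions and on CDCC graphs.
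\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with at least one edge, and regard its vertices as the variables of a polynomial ring over a field. The \emph{edge ideal} $I(G)$ is generated by the products of pairs of adjacent vertices. Fr\"oberg \cite{F} proved that $I(G)$ has a linear resolution exactly when $G$ is \emph{co-chordal}, meaning that its complement has no induced cycle of length at least four. By Herzog, Hibi and Zheng \cite{HHZ}, such an ideal has linear quotients and all its powers have linear resolutions.

A graph is \emph{gapfree} if no four vertices induce two disjoint edges. Nevo and Peeva \cite{NP} conjectured that this weaker condition gives linear resolutions for all large powers. Dupont Garc\'ia \cite{DG} and H\`a \cite{Ha} have now proved the conjecture, and Chau \cite{Ch} has obtained linear quotients beyond a bound depending on $G$. These results do not settle the following conjecture of Erey, Faridi, H\`a, Hibi, Kara and Morey \cite{E+}.

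\begin{Conjecture}\label{conj}
Once one power of $I(G)$ has linear quotients, every later power has them too.
\end{Conjecture}

The main result of \cite{E+} towards Conjecture \ref{conj} is their Theorem 6.4. (Statements and numbers refer to the arXiv version.) It concerns the \emph{compatible orders} $\Mc^{(q)}$ on the generators of $I(G)^q$, recalled in Definition \ref{d:compatible}. Assuming that $\Mc^{(2)},\dots,\Mc^{(7)}$ are linear quotients orders, it makes two assertions:
\begin{itemize}
\item[(A)] $I(G)^q$ has linear quotients for every $q\ge2$;
\item[(B)] more precisely, $\Mc^{(q)}$ is a linear quotients order for every $q\ge2$.
\end{itemize}
The introduction of \cite{E+} announces (A), and the proof there, the only one we know of, aims at (B) through a long case analysis.

In this paper we prove (A) under a weaker hypothesis. We do not prove (B), because it is false. Counterexamples for the related \emph{efficient orderings} of \cite[Conjecture 4.1]{E+} were found earlier in \cite{B+} and \cite{HS2}. Those orders fail at the first step, so they do not bear on (B).

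Section \ref{s:match} contains two lemmas on matchings. Sections \ref{s:dup} and \ref{s:wheel} give short proofs, at full strength, of the other two main theorems of \cite{E+}, on expansions (Theorem \ref{t:expansion}) and on CDCC graphs (Theorem \ref{t:cdcc}). Section \ref{s:main}, which does not depend on those two sections, proves that if $\Mc^{(k)}$ is a linear quotients order for a single $k\ge4$, then $I(G)^q$ has linear quotients for all $q\ge k$ (Theorem \ref{t:main}). The only outside results used there are the classical theorems of Berge and Dirac. Finally, Section \ref{s:compatible} proves (B) with the number of vertices in place of $7$ (Proposition \ref{p:threshold}), and shows that no constant can serve (Theorem \ref{t:example}).

\section{Matchings and linear quotients of powers}\label{s:match}

We identify an edge with its monomial and write $N(v)$ for the set of neighbors of $v$. Let $\GG_q$ be the set of products of $q$ edges, that is, the minimal generators of $I(G)^q$. A \emph{factorization} of $B\in\GG_q$ is a list of $q$ edges, its \emph{members}, with product $B$. We call $P\in\GG_r$ a \emph{factor} of $B$ if $B/P\in\GG_{q-r}$. This is stronger than $P\mid B$.

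Put $A:B=A/\gcd(A,B)$. If $B\in\GG_q$ divides a monomial $m$, an \emph{exchange of $B$ in $m$} is a divisor $C\in\GG_q$ of $m$ with $\deg(C:B)\le1$. We list generators from largest to smallest. A pair $A>B$ is \emph{bad} if no exchange of $B$ in $\lcm(A,B)$ is larger than $B$. Thus an order is a \emph{linear quotients order} exactly when it has no bad pair. When a pair $A>B$ is under discussion, $m$ denotes $\lcm(A,B)$, and ``exchange'' means exchange of $B$ in $m$.

If two disjoint edges $f,g$ form an induced subgraph, then any two generators of the form $f^ig^{q-i}$ make a bad pair. Hence $G$ is gapfree as soon as some power has linear quotients. In a gapfree graph, $N(v)\cup N(w)$ \emph{covers} $G$, that is, meets every edge, whenever $vw$ is an edge.

Let $\nu(m)=\max\{s: m\in I(G)^s\}$. As in \cite{MMV}, replace each vertex $v$ of $G$ by $\deg_v m$ nonadjacent copies. Factorizations of generators dividing $m$ then become matchings, and $\nu(m)$ is the matching number. The next lemma is standard matching theory; for part (2), compare \cite[Theorem 4.3]{HS1}.

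\begin{Lemma}\label{l:match}
Let $u\in\GG_s$ divide $m$, and fix a factorization of $u$.
\begin{enumerate}
\item If $\nu(m)>s$, then $u$ has an \emph{augmenting path in $m$}: a walk $x=w_0,w_1,\dots,w_{2r+1}=y$ in $G$ such that $xyu\mid m$ and the edges $w_1w_2,\dots,w_{2r-1}w_{2r}$ are $r$ of the members.

For any such path, $xyu\in\GG_{s+1}$. For each vertex $w$ on it there is $u_w\in\GG_s$ with $wu_w\in\{xu,yu\}$, having a factorization that retains all members off the path.
\item Suppose that $\nu(m)=s$ and that $u'\in\GG_s$ divides $m$. Every edge that is a factor of $u'$ is a factor of some exchange of $u$ in $m$. If $u'$ is larger than $u$ in a monomial order, then so is some exchange of $u$ in $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The path exists by Berge's theorem \cite{Be}: a matching that is not maximum admits an alternating path between two unmatched vertices. To obtain $u_w$ for $w=w_i$, switch along the part of the path from $x$ to $w_i$ if $i$ is even, and from $y$ to $w_i$ if $i$ is odd.

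(2) Both matchings are maximum, so the components of their symmetric difference are alternating paths and cycles of even length. Switching $u$ along the $i$th component gives an exchange $C_i$. Each edge of the second matching lies in the first matching or in one of these components. Moreover, $u'/u=\prod_i(C_i/u)$. The two claims follow.
\end{proof}

The rerouting in the following proof is also used by Chau \cite[Lemmas 3.9 and 4.11]{Ch}.

\begin{Lemma}\label{l:path}
Let $ab,ad,be$ be edges, let $u\in\GG_{q-2}$, and let $B=(ad)(be)u$ divide $m$. Suppose that $ab$ is a factor of no exchange of $B$ in $m$. Then any augmenting path of $u$ in $m/ab$ avoids $N(d)\cup N(e)$, and its ends $x,y$ satisfy $xyB\mid m$. It also avoids $N(e')$ whenever $ve'$ is a member of the factorization of $u$ with $v\in N(e)$.
\end{Lemma}

\begin{proof}
By hypothesis, $\nu(zdeu)=q-2$ if $z=1$ or $z$ is a variable dividing $m/B$. We know that $xy$ divides $de\cdot m/B$. If it did not divide $m/B$, then $xyu\in\GG_{q-1}$ would divide one of these monomials $zdeu$. So $xyB\mid m$.

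Let $w$ be on the path, say $wu_w=xu$. If $w\in N(e)$, then $xeu=(ew)u_w\in\GG_{q-1}$, which is impossible. The same applies to $d$. In particular, $ve'$ is off the path. If $w\in N(e')$, we again get $xeu=(ev)(e'w)\cdot u_w/(ve')\in\GG_{q-1}$.
\end{proof}

\section{Duplication and expansion of a vertex}\label{s:dup}

The \emph{duplication} $G^x$ has a new vertex $y$ with the same neighbors as $x$. Adding the edge $xy$ to it gives the \emph{expansion} $G^{[x]}$. The first result and its proof go back to Bayati and Herzog \cite[Proposition 1.6]{BH}.

\begin{Proposition}\label{p:dup}
If $I(G)^s$ has linear quotients, then so does $I(G^x)^s$.
\end{Proposition}

\begin{proof}
Let $\pi$ substitute $x$ for $y$. The generators of $I(G^x)^s$ are the monomials $B$ with $\pi(B)\in\GG_s$. Order them by $\pi(B)$, and then by decreasing degree in $x$. Let $A>B$. If $\pi(A)=\pi(B)$, then $Bx/y$ is a larger exchange. Otherwise there is a generator $\pi(B)z/w>\pi(B)$ with $z$ dividing $\pi(A):\pi(B)$. Lift the variables $z,w$ to a variable $z'$ dividing $A:B$ and a variable $w'$ dividing $B$. Then $Bz'/w'$ is a larger exchange.
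\end{proof}

For expansions we keep the statistic $\mu$ of \cite{E+}. Lemma \ref{l:match} replaces the rest of their argument.

\begin{Theorem}[{\cite[Theorem 3.4]{E+}}]\label{t:expansion}
Suppose that $I(G)^s$ has linear quotients, where $s\ge1$. Then $I(G^{[x]})^s$ has linear quotients exactly when $G^{[x]}$ is gapfree.
\end{Theorem}

\begin{proof}
Necessity was noted in Section \ref{s:match}. If $G^{[x]}$ is gapfree, then $N=N_G(x)$ covers $G^x$. Let $\mu(B)$ be the least number of members equal to $xy$ in a factorization of $B$. List the generators by increasing $\mu$. Use Proposition \ref{p:dup} for $\mu=0$ and a lexicographic order for each other value.

Let $A>B$. We may assume $j=\mu(B)>0$. If some $a\in N$ divides $A:B$, replacing one $xy$ by $xa$ gives a larger exchange, so suppose not. A factorization attaining $\mu(B)$ has no member $aa'$ inside $N$, because $(xy)(aa')=(xa)(ya')$. Hence $B$, and therefore $m$, has degree $s-j$ in the variables of $N$. As $N$ covers $G^x$, this forces $\mu(A)=j$, and $\nu(m/(xy)^j)=s-j$ in $G^x$. Now apply Lemma \ref{l:match}(2) in $G^x$ to $B/(xy)^j$ and $A/(xy)^j$, and multiply the resulting exchange by $(xy)^j$.
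\end{proof}

\section{The pentagon with a hub}\label{s:wheel}

A \emph{CDCC graph} is a gapfree graph having an induced cricket, diamond, $C_4$ and $C_5$. Here a cricket is a triangle with two pendant edges at one vertex, and a diamond is $K_4$ minus an edge. We obtain such graphs from a wheel. The next proposition is a case of the main theorem of \cite{EH}. Our direct proof uses the colon ideals $I(G)^{q+1}:u$ of Banerjee \cite{Ba}, with an order modeled on \cite[Lemma 2.5]{JZ}.

\begin{Proposition}\label{p:wheel}
Let $G$ consist of a pentagon $z_1z_2z_3z_4z_5$ and a vertex $h$ adjacent to every $z_i$. Then $I(G)^q$ has linear quotients for all $q\ge2$.
\end{Proposition}

\begin{proof}
All squarefree monomials of degree four lie in $\GG_2$. List them lexicographically, which creates no bad pair. Follow them by the generators $x^2yz$ with three distinct variables, and then by the squares. Suppose $A>x^2yz$. Either $A$ contains a fourth variable $w$, and $wxyz$ is a larger exchange, or $A$ is itself an exchange. Any $A>x^2y^2$ contains a third variable $w$ adjacent to $x$ or $y$, say to $x$, and $wx^2y$ is a larger exchange. This settles $q=2$.

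For $u\in\GG_q$, let $Q_u$ be the set of quadratic monomials $g$ with $gu\in\GG_{q+1}$. We claim that $Q_u$ has a linear quotients order. By symmetry, $u$ has the factor $z_1z_2$ or $hz_2$, so $Q_u$ contains $z_3z_5$ as well as all edges of $G$. Its squarefree elements therefore form a graph whose complement is a forest. They have a linear quotients order, as do the edges of any co-chordal graph \cite{F,HHZ}. If $x^2\in Q_u$, an augmenting path of $u$ in $x^2u$ is a closed walk of odd length, so it contains $h$ or the whole pentagon. Every vertex $y$ then has a neighbor $w$ on it, and $xyu=(yw)u_w$ shows that $xy\in Q_u$. So the squares can be listed last, proving the claim.

Given a linear quotients order on $\GG_q$, order the generators $B\in\GG_{q+1}$ by their largest divisor $u=u(B)\in\GG_q$, and then by $B/u\in Q_u$. A pair with $u(A)=u(B)$ is not bad, by the claim. If $u(A)>u(B)=u$, there is $u'>u$ such that $u':u$ is a variable $x$ dividing $u(A):u$. Since $u'\nmid B$, we have $\deg_xB=\deg_xu$, so $x$ divides $A:B$. Augmenting $u'$ in $xB$ gives a larger exchange.
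\end{proof}

\begin{Theorem}[{\cite[Theorem 5.7]{E+}}]\label{t:cdcc}
For each $n\ge7$, some CDCC graph $\Gamma$ on $n$ vertices has the property that $I(\Gamma)^q$ has linear quotients for all $q\ge2$.
\end{Theorem}

\begin{proof}
Duplicate the vertex $z_1$ of the wheel $n-6$ times. Propositions \ref{p:dup} and \ref{p:wheel} give linear quotients, and hence gapfreeness. The pentagon remains induced. If $z_1'$ is a duplicate, then $\{h,z_3,z_4,z_1,z_1'\}$, $\{h,z_1,z_2,z_3\}$ and $\{z_1,z_2,z_1',z_5\}$ induce a cricket, a diamond and a $C_4$.
\end{proof}

\section{Linear quotients from one compatible order}\label{s:main}

We first recall the definitions of \cite[Section 6]{E+}.

\begin{Definition}\label{d:compatible}
A total order $\succ$ on the edges is \emph{admissible} if, whenever $f\succ g$ are disjoint, $f$ has an endpoint all of whose edges are larger than $g$. Fix such an order, and let $\tau(B)$ be the largest edge that is a factor of $B$. Fix also an order $\Mc^{(2)}$ on $\GG_2$. For $q\ge3$, the \emph{compatible order} $\Mc^{(q)}$ compares generators first by $\tau(B)$, and then by $B/\tau(B)$ in $\Mc^{(q-1)}$.
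\end{Definition}

If an edge $ab\succ\tau(B)$ divides $B$, then $B$ has a factor at $a$ and a factor at $b$, neither larger than $\tau(B)$. By admissibility, $\tau(B)$ then meets $ab$, and we name the vertices so that $\tau(B)=ad$.

We use Dirac's theorem \cite{D} in complementary form. Call a vertex $z$ of a graph $H$ \emph{covering} if its neighbors cover $H$, that is, if $z$ is simplicial in the complement. Then $H$ is co-chordal if and only if every nonempty induced subgraph has a covering vertex. Moreover, a co-chordal graph with an edge has two adjacent covering vertices.

\begin{Lemma}\label{l:order}
Let $H$ be a co-chordal induced subgraph of $G$ that is covered by $N(v)$. Then $N(v)$ can be listed so that, for every $w\in N(v)$, the set
\[
W(H,v,w)=N(w)\cup\{z\in N(v): z\text{ precedes }w\}
\]
covers $H$.
\end{Lemma}

\begin{proof}
If $H$ has an edge, one of two adjacent covering vertices lies in $N(v)$. List it first, delete it from $H$, and repeat. When no edge is left, list the rest of $N(v)$ arbitrarily.
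\end{proof}

For edges $ab\succ ad$, let $U$ be the set of vertices $z$ for which at least one of the following holds:
\[
z\in N(d);\qquad az\succ ad;\qquad bz\succ ad;\qquad z\in N(a)\text{ and }bd\succ ad.
\]
Here a relation $g\succ ad$ includes the assertion that $g$ is an edge. Put $X=N(b)\setminus U$.

\begin{Lemma}\label{l:chordal}
If $\Mc^{(k)}$ is a linear quotients order for some $k\ge4$, then the induced subgraph $G_X$ is co-chordal.
\end{Lemma}

\begin{proof}
In a nonempty subset of $X$, choose $e$ with $be$ largest. Suppose that $e$ is not covering there, so that the subset contains an edge $xy$ avoiding $N(e)$. Since $be\succ bx,by$, admissibility gives $be\succ xy$. Put
\[
A=(ab)(xy)^{k-1},\qquad B=(ad)(be)(xy)^{k-2}.
\]
Then $A:B=xy$. Let $C$ be an exchange; by symmetry we may assume $C\mid xB$. The set $\{d,e,x\}$ is independent, $xB$ has degree $k$ in $\{a,b,y\}$, and $y\notin N(d)\cup N(e)$. So every factorization of $C$ has the form $(ap)(bp')(xy)^{k-2}$ with $pp'\mid dex$. As $e,x\notin U$, none of its members is larger than $ad$. In particular, $\tau(B)=ad$ and $A>B$.

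If $C>B$, we must now have $C=(ad)(bx)(xy)^{k-2}$. But then $\tau(C/ad)\prec be\preceq\tau(B/ad)$, so $C<B$ because $k-1\ge3$. Thus the pair $A>B$ is bad, a contradiction.
\end{proof}

We now prove the main theorem. Assertion (A) follows by taking $k=4$.

\begin{Theorem}\label{t:main}
If $\Mc^{(k)}$ is a linear quotients order for some $k\ge4$, then $I(G)^q$ has linear quotients for every $q\ge k$.
\end{Theorem}

\begin{proof}
The hypothesis makes $G$ gapfree. Let $\lambda(B)$ be the largest edge that \emph{divides} $B$, so that $\lambda(B)\succeq\tau(B)$. We show by induction that $\GG_q$ has a linear quotients order in which
\begin{equation}\label{eq:P}
g^q>B\quad\text{for every edge }g\succ\lambda(B).
\end{equation}
For $q=k$ take $\Mc^{(k)}$. For $q>k$, compare generators first by $\lambda$, which ensures \eqref{eq:P}, and then by $\tau$. Generators with $\lambda(B)=\tau(B)=f$ are compared by $B/f$ in the order on $\GG_{q-1}$.

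It remains to order the generators with $\lambda(B)=ab\succ ad=\tau(B)$. Take $U$ and $X$ as above. A \emph{short frame} is a list of edges $(ad,be)$. A \emph{long frame} is a list of edges $(ad,be,v_1e_1,v_2e_2)$ with $v_1,v_2\in N(e)$, the last edge being omitted if $e_1\in N(e)$. The edges of a frame are regarded as ordered pairs. A generator \emph{admits} a frame if the product of its edges is a factor. Observe that $(ad)(be)u$, with $u\in\GG_{q-2}$, admits a long frame beginning with $(ad,be)$ exactly when $u$ has degree at least two in $N(e)$. In that case any factor $v_1e_1$ of $u$ with $v_1\in N(e)$ can serve as the third edge.

For a short frame put $(v_1,e_1)=(b,e)$ and $H_1=G_X$. For a long frame put $H_1=G_{X\setminus N(e)}$. In both cases $H_1$ is co-chordal by Lemma \ref{l:chordal}, and $N(v_1)$ covers it. Fix the lists of Lemma \ref{l:order} once and for all, and set
\[
H_2=G\setminus\bigl(U\cup N(e)\cup W(H_1,v_1,e_1)\bigr).
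\]
The vertices of $H_2$ in $N(b)$ are independent by Lemma \ref{l:order}. The set $Y$ of its other vertices is independent because $N(b)\cup N(e)$ covers $G$. So $H_2$ is bipartite and gapfree. The neighborhoods in $H_2$ of the vertices in $Y$ are therefore nested. A vertex with the largest of them is covering, and the same holds in induced subgraphs, so $H_2$ is co-chordal. If $v_2$ is present, then $N(v_2)$ covers $H_2$.

List long frames before short ones. List frames of the same kind lexicographically by $(e,v_1,e_1,v_2,e_2)$ if long, and by $e_1$ if short. Here $e_i$ is ranked by the list for $H_i$ and $v_i$, and the other entries by a fixed numbering of the vertices. \emph{The frame} of a generator is the first one it admits, and an earlier frame means a larger generator. Generators with the same frame are compared lexicographically, with the variables of $Y$ first, in order of decreasing degree in $H_2$.

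Suppose that $A>B$ is a bad pair for this order. Then
\begin{equation}\label{eq:coprime}
\text{every edge $g\succ\lambda(B)$ that divides $m$ is coprime to $B$.}
\end{equation}
Otherwise exactly one end of $g$ divides $B$, and substituting $g$ for a member containing that end gives a larger exchange.

\medskip
\noindent\textbf{CASE 1:} $\lambda(B)=\tau(B)=f$. We argue as in the first part of the proof in \cite{E+}. If $\lambda(A)=f$, then $\tau(A)=f$ and $A/f>B/f$. If $\lambda(A)=g\succ f$, then $g^{q-1}>B/f$ by \eqref{eq:P}, and $g$ is coprime to $B$. Either way, induction gives $C>B/f$ such that $C:(B/f)$ is a variable dividing $A:B$. Then $fC$ is a larger exchange.

\medskip
From now on $\lambda(B)=ab\succ ad=\tau(B)$. Write $B=(ad)(be)u$, with a factorization that extends the frame of $B$.

\medskip
\noindent\textbf{CASE 2:} $\nu(m/ab)>q-2$. Take an augmenting path of $u$ in $m/ab$. An exchange with the factor $ab$ would be larger than $B$, so Lemma \ref{l:path} applies. Hence the path avoids $N(d)$, $N(e)$ and each $N(e_i)$, and uses no edge of the frame. If the frame were long with $e_1\in N(e)$, the path would avoid the cover $N(v_1)\cup N(e_1)$. So this does not occur.

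Let $w$ be on the path. If $w\in U$, then one of
\[
(aw)(be)u_w,\qquad (ad)(bw)u_w,\qquad (aw)(bd)u_w
\]
is an exchange that is divisible by $ab$ and has larger $\tau$. If $w\in N(v_i)$ precedes $e_i$, then replacing $v_ie_i$ by $v_iw$ in $(ad)(be)u_w$ gives an exchange that admits an earlier frame. Hence the path avoids $U$ and each $W(H_i,v_i,e_i)$. In particular, it lies in $H_2$. For a long frame this is a contradiction, since $W(H_2,v_2,e_2)$ covers $H_2$.

So the frame is short. The path has odd length, so it has an end $y\in Y$, and the next vertex $z$ lies in $N(b)$. The exchange $(ad)(bz)u_z$ admits no long frame, so $u_z$ has degree at most one in $N(z)$. The same holds for $u$, which divides $zu_z$. As $q-2\ge2$, some member $pp'$ of $u$ avoids $N(z)$. By gapfreeness we may assume $p\in N(y)$. Since $z\in N(y)\setminus N(p')$ and the neighborhoods in $Y$ are nested, the variable $y$ comes before $p'$. Thus the exchange $By/p'$, which admits the frame of $B$, is larger than $B$.

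\medskip
\noindent\textbf{CASE 3:} $\nu(m/ab)=q-2$. Then $\nu(m)=q$ and $\nu(m/a),\nu(m/b)<q$, so $ab$ divides every element of $\GG_q$ that divides $m$. No edge $g\succ ab$ divides $m$, since \eqref{eq:coprime} would give $gu\mid m/ab$. Thus $A$ and all exchanges have $\lambda=ab$.

If $\tau(A)\succ ad$, Lemma \ref{l:match}(2) gives an exchange with the factor $\tau(A)$, which is larger than $B$. Otherwise let $P$ be the product of the common initial edges of the frames of $A$ and $B$, and apply Lemma \ref{l:match}(2) to $B/P$ and $A/P$ in $m/P$. If the frames are equal, we get a lexicographically larger exchange admitting that frame, and we are done.

If the frames differ, we get an exchange $C$ with the factor $Pg$, where $g$ is the next edge in the frame of $A$. If that frame is short, $C$ admits it. If it is long, with second edge $be'$, write $C=(ad)(be')u'$. Every $v\in N(e')$ has the same exponent in $u'$ as in $m/abd$, for otherwise $(ve')u'$ would divide $m/ab$. So $u'$, like $A/abde'$, has degree at least two in $N(e')$, and the edges of $Pg$ extend to a long frame admitted by $C$. In both cases $C$ admits a frame earlier than that of $B$. Hence $C>B$, the final contradiction.
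\end{proof}

\section{Compatible orders of higher powers}\label{s:compatible}

We turn to assertion (B). In this section all generators are compared in the compatible orders. Each $B\in\GG_q$ has a \emph{canonical} factorization $f_1\succeq\dots\succeq f_q$, defined by $f_i=\tau(B/f_1\cdots f_{i-1})$. Call $(f_1,\dots,f_{q-2})$ its \emph{head} and $f_{q-1}f_q$ its \emph{tail}. Then $\Mc^{(q)}$ compares heads lexicographically, and then compares tails in $\Mc^{(2)}$. For $h\le q-2$,
\begin{equation}\label{eq:lift}
C>B/f_h\quad\text{implies}\quad f_hC>B.
\end{equation}
For $h=1$ this follows from the definition. For $h>1$, either $\tau(C)\succ f_1$, and the claim is clear, or we can cancel $f_1$ and use induction on $h$.

Suppose that $\Mc^{(q-1)}$ is a linear quotients order and that $A>B$ is bad for $\Mc^{(q)}$. By \eqref{eq:lift} we cannot have $\tau(A)=f_1$, so $ab=\tau(A)\succ f_1$. If just one of $a,b$ divided $B$, some exchange would have the factor $ab$. This leaves two types of bad pair.
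\begin{itemize}
\item[(i)] The edge $ab$ is coprime to $B$.
\item[(ii)] The edge $ab$ divides $B$. Write $f_1=ad$, let $be$ be the last $f_i$ containing $b$, and let $u$ be the product of the other members. Since $A/ab$ divides $m/ab$, there is an augmenting path of $u$ in $m/ab$. We fix a shortest one. Lemma \ref{l:path} applies to it.
\end{itemize}

\begin{Proposition}\label{p:threshold}
Let $q>\max\{3,|V(G)|\}$. If $\Mc^{(q-1)}$ is a linear quotients order, then so is $\Mc^{(q)}$.
\end{Proposition}

\begin{proof}
For a bad pair of type (i), we have $(ab)^{q-1}>B/f_1$. Linear quotients and \eqref{eq:lift} give $C>B$ with $C:B\in\{a,b\}$, a contradiction.

For type (ii), let the path be $x=w_0,\dots,w_{2r+1}=y$. By minimality, $w_0,w_2,\dots,w_{2r}$ are distinct. None of them is $a$ or $b$, so $r+2\le|V(G)|-1<q-2$. Hence some member $f_h$ of the head belongs to $u$ and is off the path. Then $(ab)\,xyu/f_h>B/f_h$. Linear quotients and \eqref{eq:lift} give $C>B$ with $C:B\in\{x,y\}$, again a contradiction.
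\end{proof}

The length of the path cannot be bounded independently of $G$. For $n=7$, the next theorem disproves (B) on $16$ vertices.

\begin{Theorem}\label{t:example}
For every $n\ge3$ there are a graph on $2n+2$ vertices, an admissible order and an order $\Mc^{(2)}$ such that $\Mc^{(2)},\dots,\Mc^{(n)}$ are linear quotients orders and $\Mc^{(n+1)}$ is not.
\end{Theorem}

\begin{proof}
Take vertices $x_0,\dots,x_n,y_0,\dots,y_n$ and edges $x_iy_j$ for $i\le j$. List the edges star by star, with centers
\[
y_n,\quad x_{n-2},\ x_{n-3},\ \dots,\ x_1,\quad x_{n-1},\quad x_0.
\]
In the star of $y_n$, the other ends come in the order $x_0,x_n,x_{n-1},\dots,x_1$. In the star of $x_i$, they come in the order $y_{i+1},y_i,y_{i+2},y_{i+3},\dots$, omitting indices at least $n$. This order is admissible, since all edges at a center lie in its star or in an earlier one.

Order $\GG_2$ lexicographically with $x_0>\dots>x_n>y_n>\dots>y_0$. The generators
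\[
T'=(x_{n-1}y_{n-1})(x_0y_1),\qquad T=(x_{n-1}y_{n-1})(x_0y_0)
\]
are consecutive. Let $\Mc^{(2)}$ be obtained by interchanging them, so that $T>T'$. A larger variable with the same letter has a larger neighborhood. Consequently:
\begin{itemize}
\item[$(*)$] Replacing a variable of an element of $\GG_2$ by a larger one with the same letter gives a larger generator, except when $T$ becomes $T'$.
\end{itemize}
Let $A>B$ in $\Mc^{(2)}$. If $(A,B)=(T,T')$, then $A$ is itself an exchange. Otherwise apply $(*)$ to bring into $B$ the first variable at which $A$ and $B$ differ. The exception would force $(A,B)=(T',T)$, so it does not arise. Thus $\Mc^{(2)}$ is a linear quotients order.

Now let $3\le q\le n$, assume that $\Mc^{(q-1)}$ is a linear quotients order, and let $A>B$ be bad for $\Mc^{(q)}$. Let $a$ be the center of the star containing $ab=\tau(A)$.

\medskip
\noindent\textbf{CASE 1:} The pair has type (i). Then all edges at $a$ are larger than $f_1$, so no neighbor of $a$ divides $B$; otherwise we could bring in $a$. Hence $a=x_i$ and $b=y_l$, and every $y_j$ dividing $B$ has $j<i\le l<n$. In particular, the tail is not $T$. Bringing $y_l$ into the tail gives a larger exchange, by $(*)$ and \eqref{eq:lift}.

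\medskip
\noindent\textbf{CASE 2:} The pair has type (ii). Since $a\mid B$, the edge $f_1=ad$ lies in the star of $a$. Since $ab$ is not a factor of $B$, we have $e\in N(b)\setminus N(d)$. The orders within the stars leave only two possibilities: $(b,d,e)=(y_{i+1},y_i,x_{i+1})$, or $(a,b)=(y_n,x_0)$. In the first, $N(d)\cup N(e)$ covers $G$, contrary to Lemma \ref{l:path}.

In the second, $be=f_q=x_0y_j$ for some $j$, and the path avoids $x_0,\dots,x_j$ and $y_n$. Its ends are therefore $y_l$ and $x_p$ with $l>j$ and $p<n$. By $(*)$ and \eqref{eq:lift}, bringing one of them into the tail gives a larger exchange, unless the tail is $T$, $l=1$ and $p=n-1$. So the path is
\[
y_{j_0},\ x_{i_1},\ y_{j_1},\ \dots,\ x_{i_r},\ y_{j_r},\ x_{i_{r+1}},
\qquad j_0=i_1=1,\quad i_{r+1}=n-1.
\]
Because it is shortest, $j_{h-1}<i_{h+1}\le j_h$ for $1\le h\le r$.

Suppose that $j_h=h+1$ for all $h$. Then $i_h=h$ for all $h$, and $r=n-2$. The members $x_hy_{h+1}$, together with $f_1$ and the two members of $T$, give $q\ge n+1$, which is excluded.

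So there is a first $h$ with $j_h\ne h+1$. Then $i_1=1,\dots,i_h=h$ and $h+2\le j_h<n$. Replace the members
\[
x_1y_2,\ \dots,\ x_{h-1}y_h,\ x_hy_{j_h}\qquad\text{by}\qquad x_1y_1,\ \dots,\ x_hy_h.
\]
The largest member removed is $x_hy_{j_h}$. It lies in the head and is smaller than $x_hy_h$. So the exchange $By_1/y_{j_h}$ has a larger head than $B$, a contradiction.

\medskip
It remains to exhibit a bad pair for $\Mc^{(n+1)}$. Put
\[
B=(x_ny_n)(x_{n-2}y_{n-1})\cdots(x_1y_2)\,T,\qquad
A=(x_0y_n)(x_1y_1)\cdots(x_{n-2}y_{n-2})(x_{n-1}y_{n-1})^2.
\]
Then $m=Bx_{n-1}y_1$ has degree one in each of $y_n,x_0,\dots,x_{n-2}$. Every exchange is divisible by $x_n$ or $y_0$, whose only neighbors are $y_n$ and $x_0$ respectively. So no exchange has the factor $x_0y_n$, and its head is at most
\[
(x_ny_n,\ x_{n-2}y_{n-1},\ \dots,\ x_1y_2).
\]
This is therefore the head of $B$, and $A>B$. An exchange with this head has a tail dividing $Tx_{n-1}y_1$, hence equal to $T$ or $T'$. Since $T>T'$, no exchange is larger than $B$.
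\end{proof}

\begin{Remark}
The proof of \cite[Theorem 6.4]{E+} treats augmenting paths through at most three members of a factorization of $B$; see its Case 2.2. For the bad pair above, the path runs through $n-2$ members of the canonical factorization. The order in Theorem \ref{t:main} is not affected by long paths, because it compares frames before the rest of a generator.
\end{Remark}

\end{document}
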